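\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\title{On elliptic periodic orbits of area-preserving maps with homoclinic
tangencies: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Delshams, M.~Gonchenko and S.~Gonchenko
on cascades of generic elliptic orbits near a quadratic homoclinic tangency of an
area-preserving map, and on the coexistence of such orbits of all successive large
periods. The main point is that, on the scale of an elliptic island, the long
passage near the saddle is almost a translation. One computation covers the
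orientable and non-orientable cases, and no derivatives in the phase variables are
lost.
\end{abstract}

\section{Introduction.}

This paper concerns the elliptic periodic orbits born from a quadratic homoclinic
tangency of an area-preserving map (APM), orientable or not.

The birth of elliptic orbits at tangencies of symplectic maps was found by
Newhouse~\cite{N77}. Mora and Romero~\cite{MR97} rescaled the first return maps to
the conservative H\'enon map and obtained a cascade of parameter intervals with
generic elliptic orbits. S.~Gonchenko and Shilnikov~\cite{GS03} discovered the
\emph{global resonance}, at which a single map has elliptic orbits of all large
periods. The bifurcation diagrams were constructed in~\cite{GG09} for symplectic
maps. The general result is due to Delshams, M.~Gonchenko and
S.~Gonchenko~\cite[Theorems 1--4]{DGG}, see also~\cite{DGG2}.

The difficulty lies near the saddle. If $\lambda$ is its stable multiplier and an
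orbit spends $k$ iterations there, then the passage must be known with accuracy
$o(\lambda^{2k})$, and its derivatives must be controlled as well. In~\cite{DGG}
this is done by constructing a finitely smooth normal form of the second order and
then using an expansion of its iterates in Shilnikov's cross-form, taken
from~\cite{GG09}. A chain of five coordinate changes, carried out twice, leads from
there to the H\'enon map.

We need neither the second order normal form nor the cross-form. We only make the
map linear on the two separatrices, and then look at it in small windows placed
along an orbit of its linear part. From one window to the next, the map is a
translation plus a term whose derivatives are $O(\lambda^k)$. There are only $k$
steps, so the whole passage is a translation up to an exponentially small error
(Lemma~\ref{lm:pass}). One affine change now gives the H\'enon map in all cases. The
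terms that the second order normal form would remove only contribute a convergent
series to the H\'enon parameter.

The result is also slightly stronger. For a $C^r$ map the rescaled return maps
converge in $C^r$, as against $C^{r-4}$ in~\cite{DGG}, and the exceptional angle
$\arccos(-1/4)$ of the non-orientable cases turns out to be generic. The symbolic
dynamics of~\cite[Section 3]{DGG} and the cubic term of the rescaled map are not
needed for these theorems, and we do not consider them.

Several ingredients are known. The scheme of local map, global map and rescaling is
that of the papers above. Lemma~\ref{lm:coord} is a version of the first order
normal form of~\cite{MR97,GST07}, which we prove by an explicit formula. Forward
iteration near the saddle was used by Muni, McLachlan and Simpson~\cite{MMS}, who
start from Sternberg's $C^\infty$ normal form and find the multipliers of periodic
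orbits at a non-conservative global resonance. For the H\'enon maps themselves, the
first Birkhoff coefficient is known~\cite{B87,DGG}, and so is the second one in the
orientable case~\cite{B87}. We compute both by Lindstedt's method, because we need
estimates that are uniform up to the ends of the intervals. The only results from
dynamics that we use without proof are the stable manifold theorem and Birkhoff's
normal form at an elliptic point.

\emph{Section}~\ref{sec:st} contains the setting, and \emph{Section}~\ref{sec:ret}
the study of the first return maps. The cascade is obtained in
\emph{Section}~\ref{sec:one} and the global resonance in
\emph{Section}~\ref{sec:two}. In \emph{Section}~\ref{sec:inv} we check that our
constant $s_0$ is the invariant of~\cite{DGG}. Lemma~\ref{lm:coord} is proved in
\emph{Section}~\ref{sec:coord}.

\section{Statement of the problem. The local and global maps.}\label{sec:st}

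Let $f_\ep$ be a family of area-preserving diffeomorphisms of a surface, of class
$C^r$, $3\le r<\infty$, in the point and the parameters jointly. We make the
following assumptions.
\begin{itemize}
\item[{\bf A.}] $O$ is a saddle fixed point of $f_0$. Its multipliers satisfy
$|\lambda|<1<|\gamma|$ and $\sigma:=\lambda\gamma=\pm1$.
\item[{\bf B.}] $W^s(O)$ and $W^u(O)$ are quadratically tangent along a homoclinic
orbit $\Gamma_0$.
\item[{\bf C.}] The family unfolds this tangency transversally.
\end{itemize}
The \emph{local map} $T_0$ is the restriction of $f_\ep$ to a small neighbourhood
of $O$. In this neighbourhood we take points $M^+\in W^s_{loc}$ and
$M^-\in W^u_{loc}$ of $\Gamma_0$, with $M^+=f_0^q(M^-)$. The \emph{global map} $T_1$
is $f_\ep^q$ near $M^-$, and the \emph{first return maps} are $T_k=T_0^kT_1$. A fixed
point of $T_k$ gives a \emph{single-round} orbit of $f_\ep$, of period $k+q$. A
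point of period two gives a \emph{double-round} orbit, of period $2(k+q)$. (For a
saddle of period $n$, take $T_0=f_\ep^n$ and read $nk+q$ for $k+q$.)

Consider an elliptic fixed point of a $C^r$ APM, with multipliers $e^{\pm i\psi}$,
$0<\psi<\pi$. Suppose that $r\ge2n+1$ and that $e^{i\psi}$ is not a root of unity of
order $\le2n+2$. By Birkhoff's theorem~\cite{SM}, a smooth area-preserving change of
coordinates brings the map to the form
\[
z\mapsto z\exp i\bigl(\psi+B_1|z|^2+\dots+B_n|z|^{2n}\bigr)+o(|z|^{2n+1}),
\]
and $B_1,\dots,B_n$ depend continuously on the $(2n+1)$-jet of the map.

\begin{df}
The point is \emph{generic} if $B_1$ or $B_2$ is defined and nonzero.
\end{df}

By Moser's twist theorem~\cite{M62}, generic elliptic orbits of sufficiently smooth
APMs are KAM-stable. The coefficient $B_2$ has to be admitted, as it is
in~\cite{DGG}, since $B_1$ vanishes for the H\'enon map at $\cos\psi=-1/4$.

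\subsection{Coordinates near the saddle.}

We call a function of $(z,\ep)$ \emph{regular} if its derivatives in the phase
variables $z$, of orders $0,\dots,r-1$, are $C^1$ in $(z,\ep)$. Thus it is $C^r$ in
$z$, and at most one derivative is taken in $\ep$. Regularity is preserved by
composition and by inversion in $z$. Coordinates are \emph{canonical} if the area
element is $|dx\wedge dy|$.

\begin{lm}\label{lm:coord}
There are regular canonical coordinates in which $T_0$ has the form
\begin{equation}\label{eq:T0}
\bar x=\lambda x+N_1,\quad \bar y=\gamma y+N_2,\qquad
N_1=\lambda x^2yP,\quad N_2=\gamma xy^2Q .
\end{equation}
Here $P$ and $Q$ are $C^{r-3}$ in $(x,y)$, uniformly in $\ep$, and
$P(0)=-Q(0)=:\beta$. Moreover,
\begin{equation}\label{eq:N}
\partial_xN_1=O(xy),\quad \partial_yN_1=O(x^2),\quad
\partial_y^2N_1=O(x),\quad \partial_\ep N_1=O(x),
\end{equation}
and the same holds for $N_2$ with $x$ and $y$ interchanged.
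\end{lm}

\subsection{The global map.}

By {\bf B}, the second component of $T_1(0,y)$ has a nondegenerate critical point
$y^-(\ep)\neq0$, with $M^-=(0,y^-(0))$. With $\eta=y-y^-$, the map $T_1$ is
\begin{equation}\label{eq:T1}
\begin{aligned}
\bar x&=x^++ax+b\eta+F_2,\\
\bar y&=\mu+cx+d\eta^2+f_{11}x\eta+f_{20}x^2+F_3,
\end{aligned}
\end{equation}
where $F_n$ is regular and vanishes to order $n$ at $x=\eta=0$. The coefficients are
$C^1$ functions of $\ep$, with $x^+\ne0$, $d\ne0$ and $bc=\pm1$. Condition {\bf C}
means that $\mu$ can be taken as one of the parameters, $\ep=(\mu,\ep')$. We put
\begin{equation}\label{eq:signs}
h=\gamma^{-k},\qquad \delta=\sigma^k,\qquad \nu=-\delta bc,\qquad
\alpha=\frac{\delta cx^+}{y^-}-1 .
\end{equation}
Then $\lambda^k=\delta h$, and $\nu$ is the Jacobian of $T_k$.

By a \emph{series} $\KK$ we mean the set of all large $k$ if $\sigma=1$, and the set
of all large $k$ of one parity if $\sigma=-1$. Within a series, $\delta$, $\nu$ and
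$\alpha$ do not depend on $k$. For $\sigma=-1$ we arrange that $bc=-1$, replacing
$M^+$ by its image if necessary. The cases distinguished in~\cite{DGG} are then as
follows.
\begin{center}
\begin{tabular}{l|rrrc}
 & $\sigma$&$\delta$&$\nu$& our $\alpha$ in the notation of~\cite{DGG}\\ \hline
symplectic &$1$&$1$&$1$&$\alpha$\\
globally non-orientable &$1$&$1$&$-1$&$\alpha$\\
locally non-orientable, $k$ even &$-1$&$1$&$1$&$\alpha$\\
locally non-orientable, $k$ odd &$-1$&$-1$&$-1$&$-\tilde\alpha=-(\alpha+2)$
\end{tabular}
\end{center}

\section{First return maps and their elliptic orbits.}\label{sec:ret}

Below, $L$ is an arbitrary fixed constant, $k$ is large, and all estimates are
uniform in $k$ and in small $\ep$.

\subsection{The passage near the saddle.}

The points $z_j=(\lambda^jx^+,\gamma^{j-k}y^-)$, $0\le j\le k$, form an orbit of the
linear part of $T_0$. The \emph{$j$-th window} is the chart $Z=(X,Y)$ centred at
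$z_j$ and given by
\begin{equation}\label{eq:win}
x=\lambda^j(x^++hX),\qquad y=\gamma^{j-k}(y^-+hY).
\end{equation}
By the \emph{derivatives} of a function of $(Z,\ep)$ we mean $\partial_Z^n$ for
$1\le n\le r$ and $h^2\partial_\ep\partial_Z^n$ for $0\le n\le r-1$. We write
$\OO(\cdot)$ for a bound on a function together with all these derivatives.

\begin{lm}\label{lm:pass} {\sf [The passage is a translation]}\\
On $|Z|\le Lk$, the map $T_0^k$ from the $0$-th window to the $k$-th one is
\[
Z\mapsto Z+w+\OO(k^2h),\qquad
w=(w_1,w_2)=x^+y^-\sum_{j=0}^{k-1}\sigma^j\bigl(x^+P(z_j),\,y^-Q(z_j)\bigr).
\]
Moreover, $w=O(k)$ and $h^2\partial_\ep w=O(kh)$.
\end{lm}

\begin{proof}
From the $j$-th window to the next one, $T_0$ is $Z\mapsto Z+W_j(Z)$, where
\[
W_j=(W_j^1,W_j^2)=\Bigl(\frac{N_1}{\lambda^{j+1}h},\ \frac{N_2}{\gamma^{j+1-k}h}\Bigr).
\]
For $Z=O(k)$ we have $x=O(\lambda^j)$, $y=O(\lambda^{k-j})$ and $xy=O(h)$. Hence
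$W_j=O(1)$ by~(\ref{eq:T0}). Also, $w=\sum_jW_j(0)$.

We claim that \emph{all derivatives of $W_j$ are $O(h)$}. By symmetry it suffices to
consider
\[
\partial_X^m\partial_Y^nW_j^1=
\lambda^{j(m-1)-1}\,\gamma^{(j-k)n}\,h^{m+n-1}\;\partial_x^m\partial_y^nN_1 .
\]
Since $|\lambda|^{-j}\le|h|^{-1}$, the factor in front is $O(h)$ if $m+n\ge3$, and
also if $m+n=2$ and $m\ge1$. The remaining cases $(m,n)=(1,0),(0,1),(0,2)$ follow
from the first three estimates~(\ref{eq:N}). Now let $0\le m+n\le r-1$ and
differentiate in $\ep$. The factor in front contributes $O(k)$. The motion of the
point~(\ref{eq:win}) amounts to applying $O(k/h)\,\partial_Z$, and so contributes
$O(k)$. The term with $\partial_\ep N_1$ is $O(1/h)$: for $m+n\ge1$ the factor in
front is $O(1/h)$, and for $m=n=0$ we use the last estimate~(\ref{eq:N}).
Multiplying by $h^2$ proves the claim.

Let $\Phi_j$ be the composition of the first $j$ steps, so that
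$\Phi_{j+1}=\Phi_j+W_j\circ\Phi_j$. The steps are bounded, so $\Phi_j=O(k)$. As long
as the derivatives of $\Phi_j$ are bounded by $2$, those of $W_j\circ\Phi_j$ are
$O(h)$. By induction, the derivatives of $\Phi_j-\mathrm{id}$ are $O(jh)$ for all
$j\le k$. Finally, $W_j\circ\Phi_j=W_j(0)+O(kh)$, and we sum over $j$.
\end{proof}

\subsection{The rescaling.}

Put $\ell=\frac12\delta f_{11}x^+$ and
\begin{equation}\label{eq:Sk}
s_*=dx^+(ac+f_{20}x^+)+(1+\nu)\ell-\ell^2,\qquad S_k=s_*+d(w_2+\delta cw_1).
\end{equation}
We define a new parameter $M$ by
\begin{equation}\label{eq:mu}
\mu=-hy^-\alpha-\frac{h^2}{d}\,(M+S_k).
\end{equation}
For $|M|\le L$ the right-hand side and its $\ep$-derivative are $O(kh)$.
So~(\ref{eq:mu}) has a unique solution $\mu=\mu_k(M,\ep')$ in a fixed neighbourhood of
zero. It is $C^1$, and $\partial_M\mu_k=-h^2d^{-1}(1+o(1))$. In particular, $\mu_k$
is monotone in $M$, and bounds for $h^2\partial_\ep$ give bounds for $\partial_M$.

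\begin{lm}\label{lm:resc} {\sf [Rescaling]}\\
In the $k$-th window introduce the coordinates
\[
u=-\frac db\,(X-\delta ax^+-w_1)-\ell,\qquad v=-dY-\ell .
\]
Then, for $|u|\le Lk$ and $|v|,|M|\le L$, the map $T_k$ is
\begin{equation}\label{eq:hen}
\bar u=v+\OO(k^2h),\qquad \bar v=M-\nu u-v^2+\OO(k^2h).
\end{equation}
\end{lm}

\begin{proof}
Here $X=O(k)$ and $Y=O(1)$. Substitute $x=\delta h(x^++hX)$ and $\eta=hY$
into~(\ref{eq:T1}). From the $k$-th window to the $0$-th one, $T_1$ becomes
\begin{align*}
X_0&=\delta ax^++bY+\OO(kh),\\
Y_0&=h^{-2}(\mu+hy^-\alpha)+f_{20}(x^+)^2+\delta cX+2\ell Y+dY^2+\OO(kh).
\end{align*}
Indeed, the omitted polynomial terms contain the factor $hX$. The terms $F_2/h$ and
$F_3/h^2$ are $\OO(h)$, because $x,\eta=\OO(h)$ and $\partial_\ep F_n$ vanishes at
$x=\eta=0$.

By~(\ref{eq:mu}), $h^{-2}(\mu+hy^-\alpha)=-(M+S_k)/d$. Thus $(X_0,Y_0)$ is $O(k)$ and
has bounded derivatives, and Lemma~\ref{lm:pass} gives
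$(\bar X,\bar Y)=(X_0,Y_0)+w+\OO(k^2h)$. Up to this error, $\bar u=v$ and
\[
\bar v=M+S_k-dw_2-df_{20}(x^+)^2-\delta cdX-(v^2-\ell^2)-\ell .
\]
Since $\delta cdX=dacx^++\delta cdw_1+\nu(u+\ell)$, this equals $M-\nu u-v^2$
by~(\ref{eq:Sk}).
\end{proof}

It remains to find the behaviour of $S_k$. Put $K=(1+\alpha)P+Q-\alpha\beta$, so that
$K(0)=0$, and $n_k=\sum_{j=0}^{k-1}\sigma^j$. By the formula for $w$,
\begin{equation}\label{eq:Ssum}
S_k=s_*+dx^+(y^-)^2\Bigl(\alpha\beta n_k+\sum_{j=0}^{k-1}\sigma^jK(z_j)\Bigr).
\end{equation}
For $r\ge4$ the function $K$ is $C^1$, and we can define
\begin{equation}\label{eq:s0}
s_0=s_*+dx^+(y^-)^2\Bigl(\sum_{j\ge0}\sigma^jK(\lambda^jx^+,0)
+\delta\sum_{j\ge1}\sigma^jK(0,\gamma^{-j}y^-)\Bigr).
\end{equation}
The difference $K(x,y)-K(x,0)-K(0,y)$ is $O(\min(|x|,|y|))$, and it is $O(xy)$ if
$r\ge5$. Summing over the points $z_j$, we get
\begin{equation}\label{eq:Slim}
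S_k=s_0+dx^+(y^-)^2\alpha\beta n_k+
\begin{cases}O(|h|^{1/2}),&r=4,\\ O(kh),&r\ge5.\end{cases}
\end{equation}

\subsection{On maps close to the conservative H\'enon maps.}

Put $J_1=(-1,3)$, $J_{-1}=(0,1)$, and
\[
m_1(\psi)=\cos^2\psi-2\cos\psi,\qquad m_{-1}(\psi)=\sin^2(\psi/2).
\]
The function $m_\nu$ is increasing and maps $(0,\pi)$ onto $J_\nu$.

\begin{lm}\label{lm:henon}
Consider a regular family of maps with parameter $M$ and constant Jacobian
$\nu=\pm1$. Suppose that on $|u|,|v|,|M|\le10$ it is $\kappa$-close to
$(u,v)\mapsto(v,M-\nu u-v^2)$, together with all derivatives occurring in the
definition of regularity. If $\kappa$ is small, the following holds.

{\rm 1)} For $M$ in a certain interval there is an elliptic orbit, of period $1$ if
$\nu=1$ and of period $2$ if $\nu=-1$. Along this interval its angle $\psi$ increases
from $0$ to $\pi$, and $M=m_\nu(\psi)+O(\kappa)$. At the left end there is a fixed
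point with multipliers $1$ and $\nu$. The ends depend continuously on the family.

{\rm 2)} If $\psi\ne\pi/2,2\pi/3$ and $B_1=0$, then $\cos\psi=-1/4+O(\kappa)$. If
moreover $r\ge5$, then $B_2\neq0$.
\end{lm}

\begin{proof}
1) Taking $\bar u$ as a coordinate instead of $v$, we write the map as a recurrence
\[
u_{n+1}=M-\nu u_{n-1}-u_n^2+g(u_{n-1},u_n,M),
\]
where $g$ is regular and is $O(\kappa)$ together with its derivatives.

Let $\nu=1$. The equation for a fixed point $u_n\equiv p$ gives $M=p^2+2p+O(\kappa)$,
and the trace is $-2p+O(\kappa)$, both in the $C^1$ sense in $p$. So the trace
decreases from $2$ to $-2$ on an interval close to $(-1,1)$. There $dM/dp\ne0$,
because $1$ is not a multiplier.

Let $\nu=-1$. The sequence $u_n=u_*+(-1)^np$ is an orbit if
\[
M=(u_*\pm p)^2-g(u_*\mp p,u_*\pm p,M)
\]
for both signs. The half-sum of these equations, their difference divided by $4p$,
and the trace over the period are, respectively,
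\[
M=u_*^2+p^2+O(\kappa),\qquad u_*=O(\kappa),\qquad
\mathrm{tr}=2+4(u_*^2-p^2)+O(\kappa).
\]
The remainders are even and $C^2$ in $p$, so they are $O(\kappa)$ in $C^1$ as
functions of $(u_*,M,p^2)$. Solving, we get $u_*=O(\kappa)$, $M=p^2+O(\kappa)$ and
$\mathrm{tr}=2-4p^2+O(\kappa)$, in the $C^1$ sense in $p^2\in[0,2]$. At $p=0$ the two
equations say that $u_*$ is a fixed point with multiplier $-1$. Its other multiplier
is then $1$, so $\mathrm{tr}=2$ there. This proves 1).

2) Put $t=\sin(\psi/2)$. The deviation $\xi_n$ from the elliptic orbit satisfies
\begin{equation}\label{eq:dev}
\begin{aligned}
\xi_{n+1}-2\xi_n+\xi_{n-1}&=-4t^2\xi_n-\xi_n^2+\dots&&(\nu=1),\\
\xi_{n+1}-\xi_{n-1}&=-2(-1)^nt\,\xi_n-\xi_n^2+\dots&&(\nu=-1).
\end{aligned}
\end{equation}
The omitted nonlinear terms have Taylor coefficients $O(\kappa)$. In the first line no
linear terms are omitted. In the second line the omitted linear terms have
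coefficients $O(\kappa t)$. Indeed, $t=p(1+O(\kappa))$ for $p\ge0$, and at $p=0$ the
linearized recurrence is exactly $\xi_{n+1}=\xi_{n-1}$.

Suppose that $B_1=0$. Then the circles $z=\rho e^{i\theta}$ of the normal form are
rotated by $\psi$, up to $o(\rho^3)$. To this accuracy they give solutions
of~(\ref{eq:dev}), which we write in terms of two real $2\pi$-periodic functions $U$
and $V$. Let
\[
DU(\theta)=\frac{U(\theta+\psi/2)-U(\theta-\psi/2)}{2t}.
\]
For $\nu=1$ we put $\xi_n=4t^2U(\theta+n\psi)$ and $V=DU$. For $\nu=-1$ we put
$\xi_n=2tU(\theta+n\psi/2)$ for even $n$ and $\xi_n=2tV(\theta+n\psi/2)$ for odd $n$.
With $\omega=(1-\nu)/2\in\{0,1\}$, both cases become
\[
DV=-U-U^2+\dots,\qquad DU=V-\omega V^2+\dots,
\]
where all omitted coefficients are now $O(\kappa)$, \emph{uniformly in $\psi$}. The
Fourier coefficients $U_j,V_j$ are $\rho^{|j|}$ times polynomials in $\rho^2$, and
\begin{equation}\label{eq:four}
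U_j+iD_jV_j=-(U^2)_j+\dots,\qquad V_j-iD_jU_j=\omega(V^2)_j+\dots,
\end{equation}
where $D_j=\sin(j\psi/2)/t$. Thus $D_0=0$, $D_1=1$, $D_2^2=2+2\cos\psi$ and
$D_3=1+2\cos\psi$. Multiplying $z$ by a polynomial in $|z|^2$, we may assume that
$U_1=\rho$. Eliminating $V_1$ from the linear part of~(\ref{eq:four}) with $j=1$
gives the solvability condition
\begin{equation}\label{eq:solv}
(U^2)_1+i\omega(V^2)_1+\dots=0 .
\end{equation}

Let $-\Delta$ be the determinant of the full linear part of~(\ref{eq:four}) with
$j=2$, so that $\Delta=1+2\cos\psi+O(\kappa)$. By Cramer's rule the leading terms are,
up to $O(\kappa)$ in the coefficients,
\begin{gather*}
V_1=i\rho,\qquad U_0=-2\rho^2,\qquad V_0=2\omega\rho^2,\\
\Delta U_2=(1-i\omega D_2)\rho^2,\qquad \Delta V_2=(\omega+iD_2)\rho^2 .
\end{gather*}
The term of order $\rho^3$ in~(\ref{eq:solv}) is
$2(U_0U_1+U_2U_{-1})+2i\omega(V_0V_1+V_2V_{-1})+\dots$, and it is affine in
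$(U_2,V_2)$. Multiplying it by $\Delta$, we obtain
$2(1+\omega)(1-2\Delta)=O(\kappa)$, that is, $\cos\psi=-1/4+O(\kappa)$.

Let $r\ge5$. There are no resonances of order $\le6$ near $\cos\psi=-1/4$. By
continuity, it suffices to exclude $B_1=B_2=0$ for $\kappa=0$ and $\cos\psi=-1/4$. In
that case~(\ref{eq:four}) and~(\ref{eq:solv}) would hold up to $o(\rho^5)$, with no
omitted terms and with $D_2^2=3/2$, $D_3=1/2$. Order by order, (\ref{eq:four}) gives
\begin{align*}
U_0&=-2\rho^2-12(1+\omega)\rho^4,\qquad V_0=\omega(2\rho^2+24\rho^4),\qquad
V_1=i\rho+4\omega D_2\rho^3,\\
U_2&=2(1-i\omega D_2)\rho^2-\tfrac{16}3(7+16\omega-14i\omega D_2)\rho^4,\\
V_2&=2(\omega+iD_2)\rho^2-\tfrac83\bigl(37\omega+i(14+20\omega)D_2\bigr)\rho^4,\\
U_3&=\tfrac83(\omega-2+3i\omega D_2)\rho^3,\qquad
V_3=\tfrac83\bigl(i(2\omega-1)-3\omega D_2\bigr)\rho^3 .
\end{align*}
The coefficients of $\rho^5$ in the two terms of~(\ref{eq:solv}) are then
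\[
-120-232\omega+\tfrac{512}3i\omega D_2\qquad\text{and}\qquad
-328\omega-\tfrac{512}3i\omega D_2 .
\]
Their sum is $-120-560\omega\ne0$, a contradiction.
\end{proof}

\section{Cascades of elliptic orbits in one parameter families.}\label{sec:one}

The coordinates $(u,v)$ are affine in $(x,y)$, so the map~(\ref{eq:hen}) has constant
Jacobian $\nu$. Hence Lemma~\ref{lm:henon} applies to it, with $\kappa=O(k^2h)$, for
every small $\ep'$. Let ${\sf e}_k(\ep')$ be the image under $\mu_k(\cdot,\ep')$ of
the interval given by that lemma.

On ${\sf e}_k(\ep')$ the value of $\mu$ is exponentially small in $k$. So replacing
$\ep$ by $(0,\ep')$ changes $h$ only by a factor $1+O(k\mu)=1+o(1)$,
and~(\ref{eq:mu}) gives
\begin{equation}\label{eq:pos}
\mu=-\gamma^{-k}\bigl(y^-\alpha+o(1)\bigr)\quad\text{on }{\sf e}_k(\ep'),
\qquad\text{with $\gamma,y^-,\alpha$ taken at }(0,\ep').
\end{equation}
Consequently:
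\begin{itemize}
\item[$(*)$] If $\alpha(0,\ep')$ is bounded away from zero, and $k'>k$ are large and
belong to the same series, then ${\sf e}_k$ lies on the side of zero given by the sign
of $-\gamma^{-k}y^-\alpha$. Every point of ${\sf e}_{k'}$ is closer to zero than every
point of ${\sf e}_k$.
\end{itemize}
We arrive at Theorem~1 of~\cite{DGG}.

\begin{theorem}\label{th:casc} {\bf [Cascade of elliptic orbits]}\\
Let a one parameter family $f_\mu$ satisfy {\bf A}, {\bf B} and {\bf C}. For all large
$k$ there are intervals ${\sf e}_k$, accumulating to $\mu=0$, with the following
properties.

{\rm 1)} For $\mu\in{\sf e}_k$ the map $f_\mu$ has an elliptic periodic orbit. It is
single-round, of period $k+q$, if $\nu=1$, and double-round, of period $2(k+q)$, if
$\nu=-1$. Its angle $\psi$ runs monotonically over $(0,\pi)$.

{\rm 2)} For $r\ge5$ this orbit is generic at all $\mu\in{\sf e}_k$ other than the two
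values with $\psi=\pi/2$ and $\psi=2\pi/3$. For $r=3,4$, when $B_2$ is not defined, the
same holds outside a subinterval on which $\cos\psi=-1/4+O(k^2\lambda^k)$.

{\rm 3)} If $\alpha\ne0$ at $\mu=0$ for a series $\KK$, then the intervals ${\sf e}_k$
with large $k\in\KK$ are pairwise disjoint.

{\rm 4)} For $r\ge5$ the ends of ${\sf e}_k$ satisfy
\[
\mu=-\gamma^{-k}y^-\alpha\,\bigl(1+n_k\beta x^+y^-\gamma^{-k}\bigr)
-\frac{M+s_0}{d}\,\lambda^{2k}+O(k^2\lambda^{3k}),
\]
where $M=-1,3$ if $\nu=1$ and $M=0,1$ if $\nu=-1$, and the coefficients are taken at
$\mu$. For $r=4$ this holds with the remainder $o(\lambda^{2k})$.
\end{theorem}

\begin{proof}
Items 1) and 2) are Lemma~\ref{lm:henon}, and 3) follows from $(*)$. For 4), the ends
of the interval in Lemma~\ref{lm:henon} are within $O(k^2h)$ of those of $J_\nu$.
Substitute them and~(\ref{eq:Slim}) into~(\ref{eq:mu}).
\end{proof}

\begin{remark}
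The standing assumption in~\cite{DGG} is $r\ge3$, but both the definition of $s_0$ and
the proofs there use the second order normal form, which requires $r\ge5$. So the
provisos for $r=3,4$ concern only additional cases. The remainder in 4) is printed there
as $O(k\lambda^{3k})$, although the expansion of $T_0^k$ from which it is
derived~\cite[Remark 2.2]{DGG} has the remainder $O(k^2\lambda^{3k})$. If $\sigma=-1$
or $\beta=0$, the partial sums of the $W_j(0)$ are bounded, and our proof, applied to
bounded $Z$, gives $O(k\lambda^{3k})$.
\end{remark}

\section{On two parameter families and the global resonance.}\label{sec:two}

Now suppose that $\alpha=0$ at $\ep=0$ for a series $\KK$, and consider a general
unfolding with the parameters $\ep=(\mu,\alpha)$. Fix a small rectangle
$\mathcal V=\{|\mu|\le\mu_*,\ |\alpha|\le\alpha_*\}$. For large $k$, the set
\[
E_k=\{(\mu,\alpha)\in\mathcal V:\ \mu\in{\sf e}_k(\alpha)\}
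\]
is a strip between the graphs of two continuous functions of $\alpha$. These strips
accumulate to the axis $\mu=0$, and items 1), 2) and 4) of Theorem~\ref{th:casc} hold in
them. By the table in Section~\ref{sec:st}, the next statement contains Theorems~2, 3
and~4 of~\cite{DGG}.

\begin{theorem}\label{th:res} {\bf [Global resonance]}\\
For all sufficiently large indices the following holds.

{\rm 1)} The strips $E_k$, $k\in\KK$, cross each other and the axis $\mu=0$. If
$\sigma=-1$, the strips of the other series are pairwise disjoint and do not meet this
axis.

{\rm 2)} Let $r\ge4$. Suppose that $-3<s_0<1$ if $\nu=1$, or $-1<s_0<0$ if $\nu=-1$.
Then all the strips $E_k$, $k\in\KK$, contain the origin. Thus, for every large
$k\in\KK$, the map $f_0$ has a single-round elliptic orbit of period $k+q$ if $\nu=1$,
and a double-round one of period $2(k+q)$ if $\nu=-1$.

{\rm 3)} For $r\ge5$ all these orbits are generic, provided that $s_0\ne0,-5/4$ if
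$\nu=1$, and $s_0\ne-1/2,-3/4$ if $\nu=-1$. For $r=4$ this holds if also
$s_0\ne-9/16$, respectively $s_0\ne-5/8$.
\end{theorem}

\begin{proof}
1) Let $k'>k$ belong to $\KK$, and apply $(*)$ at $\alpha=\pm\alpha_*$. At these two
values the strip $E_k$ lies on opposite sides of $E_{k'}$, and on opposite sides of the
axis. So it crosses both. For the other series the quantity $\alpha$
of~(\ref{eq:signs}) becomes $-2-\alpha$, and $(*)$ applies throughout $\mathcal V$.

2) At $\mu=\alpha=0$, formulae~(\ref{eq:mu}) and~(\ref{eq:Slim}) give
$M=-S_k\to-s_0\in J_\nu$.

3) The angles $\psi_k$ of these orbits satisfy $m_\nu(\psi_k)\to-s_0$. At the angles
$\pi/2$, $2\pi/3$ and $\arccos(-1/4)$, the function $m_1$ takes the values $0$, $5/4$,
$9/16$, and $m_{-1}$ takes the values $1/2$, $3/4$, $5/8$. It remains to apply
Lemma~\ref{lm:henon}.
\end{proof}

\section{The invariant $s_0$.}\label{sec:inv}

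This section is needed only to compare Theorem~\ref{th:res} with the statements
of~\cite{DGG}. There $s_0$ is defined as
\[
dx^+(ac+f_{20}x^+)+\tfrac12f_{11}x^+\bigl(1+\nu-\tfrac12f_{11}x^+\bigr),
\]
computed in canonical $C^{r-2}$ coordinates, $r\ge5$, in which $T_0$ has the second
order normal form~\cite[Section 7]{DGG}. This expression is our $s_*$, since $\delta=1$
whenever $\nu=1$. In such coordinates~(\ref{eq:T0}) holds with $P=\beta+O(xy)$ and
$Q=-\beta+O(xy)$. Hence $K=O(xy)$, the two series in~(\ref{eq:s0}) vanish, and at
$\alpha=0$ formula~(\ref{eq:Ssum}) gives $S_k\to s_*$. So, at the resonance, both
definitions of $s_0$ give the limit of $S_k$. They agree by the following lemma.

\begin{lm}
Let the local map of $f_0$ have the form~{\rm(\ref{eq:T0})} in two canonical $C^3$
coordinate systems. Then $\alpha'=\alpha$. If $\alpha=0$ and the sequences $S_k$,
$S_k'$ are bounded, then $S_k'-S_k\to0$.
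\end{lm}

\begin{proof}
The transition map preserves each axis and commutes on it with a linear contraction, so
it is linear there. It is therefore the composition of a diagonal linear map and an APM
which is the identity on the axes. By Step~3 of Section~\ref{sec:coord}, the latter has
the form~(\ref{eq:T0}), (\ref{eq:N}) with $\lambda=\gamma=1$. Neither map changes
$cx^+/y^-$.

In the $k$-th window the second map is a bounded translation up to $o(1)$, like a single
step in the proof of Lemma~\ref{lm:pass}. Hence, for bounded $(u,v)$,
\[
(u',v')=(c_1u+\tau_1,\ c_2v+\tau_2)+o(1),
\]
where $c_1,c_2\neq0$ do not depend on $k\in\KK$, $\tau_1=O(k)$ and $\tau_2=O(1)$. By
Lemma~\ref{lm:resc} (with $r=3$ and no parameters), this conjugates, up to $o(1)$, the
H\'enon maps with $M=-S_k$ and $M'=-S'_k$. The first components give $c_1=c_2$ and
$\tau_1=\tau_2+o(1)$. In the second components, the coefficients of $v^2$, $v$ and $1$
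give in turn $c_2=1$, $\tau_2=o(1)$ and $M'=M+o(1)$.
\end{proof}

\section{The proof of Lemma~\ref{lm:coord}.}\label{sec:coord}

\emph{Step 1: linearization on the separatrices.} Take canonical coordinates centred at
the saddle, with the axes along its eigendirections at $\ep=0$. By the stable manifold
theorem, $W^s_{loc}$ and $W^u_{loc}$ are graphs of functions which are $C^r$ in the
coordinate and $\ep$ jointly. Two shears, which preserve area, turn them into the $x$-
and $y$-axes.

Let $g$ be the restriction of $T_0$ to the $x$-axis. Following Koenigs, define $\phi$ by
\[
\phi(0)=0,\qquad \ln\phi'=\sum_{n\ge0}\ln(g'/\lambda)\circ g^n .
\]
The iterates $g^n$ of the contraction $g$ tend to zero exponentially, together with their
derivatives. The function $\ln(g'/\lambda)$ is $C^{r-1}$, and both it and its
$\ep$-derivative are $O(x)$. So the series can be differentiated term by term, and $\phi$
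is regular. We have $\phi'(0)=1$ and $(\phi\circ g)'=\lambda\phi'$, whence
$\phi\circ g=\lambda\phi$. The same argument for $T_0^{-1}$ gives a regular
parametrization $y=\chi(\eta)$ of the $y$-axis, with $\chi(0)=0$ and $\chi'(0)=1$, in
which $T_0$ is $\eta\mapsto\gamma\eta$.

\emph{Step 2: a canonical extension.} For a $C^\infty$ map one could use the generating
function $\phi(x)\chi(\eta)$. The following variant loses no derivative. Put
\[
A_2(t)=\sum_{n\ge1}2^{n-1}(\chi-\phi)(2^{-n}t),\qquad A_1=\phi-2A_2 .
\]
These functions are regular, because $\chi-\phi$ vanishes to second order at $t=0$ for
all $\ep$. They satisfy $A_2(2t)-2A_2(t)=\chi(t)-\phi(t)$, and so
$A_1(t)+A_2(2t)=\chi(t)$. Define new coordinates $(\xi,\eta)$ by
\begin{align*}
\xi&=A_1(x+\eta)-A_1(\eta)+2A_2(x+2\eta)-2A_2(2\eta),\\
y&=A_1(x+\eta)-A_1(x)+A_2(x+2\eta)-A_2(x).
\end{align*}
Here $\partial\xi/\partial x=\partial y/\partial\eta$, and the common value at the origin
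is $1$. So the change is regular and $d\xi\wedge d\eta=dx\wedge dy$. For $\eta=0$ we get
$y=0$ and $\xi=\phi(x)$. For $x=0$ we get $\xi=0$ and $y=\chi(\eta)$. Thus, in the new
coordinates, which we again call $(x,y)$, the functions $N_1$ and $N_2$ vanish on both
axes.

\emph{Step 3: preservation of area.} On $x=0$ the Jacobian of $T_0$ is
$(\lambda+\partial_xN_1)\gamma$. It equals $\lambda\gamma$, so $\partial_xN_1=0$ there.
Therefore
\[
N_1(x,y)=\int_0^x\!\!\int_0^y(x-s)\,\partial_x^2\partial_yN_1(s,t)\,dt\,ds .
\]
This gives $N_1=\lambda x^2yP$ with $P\in C^{r-3}$, and the first two
estimates~(\ref{eq:N}). The other two hold because $\partial_y^2N_1$ and
$\partial_\ep N_1$ vanish at $x=0$ and have bounded $x$-derivatives. The argument for
$N_2$ is symmetric. Finally, the coefficient of $xy$ in the Jacobian is
$2\lambda\gamma\,(P(0)+Q(0))$, and it must vanish. \qed

\end{document}
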